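\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand\tO{{\widetilde O}}
\newcommand\tOmega{{\widetilde\Omega}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Simpler coloring of dense 3-colorable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawarabayashi, Thorup, and Yoneda proved that in a 3-colorable graph with $n$ vertices and minimum degree $\Delta>\sqrt n$, one can make progress, in the sense of Blum, towards a coloring with $n^{o(1)}\sqrt{n/\Delta}$ colors in polynomial time. We give a short, self-contained proof of this theorem, in which the factor $n^{o(1)}$ becomes $O(\log^{3/2}n)$.

The algorithm uses no recursion and no cuts. It builds one auxiliary graph and assigns a maximal clique of that graph to each vertex of a certain set. Vertices with the same clique have the same color in every 3-coloring, and a counting lemma shows that some clique is assigned twice.
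\end{abstract}

\section{Introduction}
How many colors does a polynomial-time algorithm need for an $n$-vertex graph that is promised to be 3-colorable? Wigderson \cite{Wig83} showed that $O(\sqrt n)$ colors are enough. Also by combinatorial means, Blum \cite{Blum94} reached $\tO(n^{3/8})$, and Kawarabayashi and Thorup \cite{KT12} reached $\tO(n^{4/11})$.

Karger, Motwani, and Sudan \cite{KMS98} brought semi-definite programming (SDP) to the problem, and their rounding was strengthened in \cite{ACC06,Chl07}. Pairing Chlamtac's SDP \cite{Chl07} with new combinatorial algorithms gave $\tO(n^{0.19996})$ colors in \cite{KT17}, and then $\tO(n^{0.19747})$ colors in the work of Kawarabayashi, Thorup, and Yoneda \cite{KTY24}. Several papers from 2026 improve the SDP side \cite{BHL26,NT26,MM26,Ana26,DKYY26}. The best bound among them is $O(n^{0.1537})$ \cite{DKYY26}, and it uses the main theorem of \cite{KTY24} as a black box. That theorem is the subject of this paper.

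\subsection{Large degrees, small degrees, and the main result}
The results are phrased in terms of Blum's \emph{progress towards a $k$-coloring}, defined in Section~\ref{sec:prelim}. By \cite{BK97,KT17}, one may fix a threshold $\Delta$ and seek progress separately in graphs of maximum degree at most $\Delta$, where SDP is used, and in graphs of minimum degree at least $\Delta$.

\paragraph{Combinatorial bounds}
For minimum degree $\Delta$, the algorithms of \cite{Wig83}, \cite{Blum94}, and \cite{KT12} make progress towards $\tO((n/\Delta)^a)$ colors with $a=1$, $3/5$, and $4/7$, respectively. For large enough $\Delta$, \cite{KT17} has $a=12/23$. Finally, \cite{KTY24} obtains $2^{(\log\log n)^2}\sqrt{n/\Delta}$ for all $\Delta\ge\sqrt n$.

The proof in \cite{KTY24} is the only earlier one we know of. Its algorithm has an inner loop that descends through nested sparse cuts. An outer loop compares the last of these with a family of side cuts, regularizes the degrees in the best cut, and starts over. The analysis follows set sizes and degree bounds through up to $\log\log n$ outer rounds.

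\paragraph{Our result}
We prove the theorem of \cite{KTY24} in a slightly stronger form.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a 3-colorable graph with $n$ vertices and minimum degree $\Delta\ge\sqrt n$, makes progress towards a $k$-coloring for some $k=O(\log^{3/2}n)\cdot\sqrt{n/\Delta}$.
\end{theorem}

The proof uses no outside results. The coloring bound of \cite{KTY24} then follows by the same combination with SDP as in that paper.

\begin{theorem}[\cite{KTY24}]\label{thm:color}
Every 3-colorable graph with $n$ vertices can be colored with $\tO(n^{0.19747})$ colors in polynomial time.
\end{theorem}

\paragraph{Techniques}
Like the earlier algorithms, we start with two tools of Blum \cite{Blum94}: a test certifying that a large set is not monochromatic, and a two-level neighborhood structure around a root, which we think of as red. Both are proved in Section~\ref{sec:prelim}.

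The rest of \cite{KTY24} is replaced by two short arguments. First, we record in an auxiliary graph $H$ pairs of vertices that cannot be colored one green and one blue. Blum's test lets us add any pair that has many common neighbors in $H$ (Section~\ref{sec:alg}). This rule is a symmetric version of the $Y$-extension of \cite{KT17,KTY24}, and our final deduction of a color is the one in their $X$-extension. The difference is that they grow one set from one seed vertex, whereas we treat all pairs together and reuse each deduced pair in later deductions.

When no more pairs can be added, $H$ is \emph{$c$-closed} in the sense of Fox, Roughgarden, Seshadhri, Wei, and Wein \cite{FRSWW20}: non-adjacent vertices have fewer than $c$ common neighbors. They showed that such a graph on $m$ vertices has at most $3^{(c-1)/3}m^2$ maximal cliques. Our $c$ is polynomial in $n$, so this bound is too weak for us. The second argument (Section~\ref{sec:cliques}) shows that at most $1+(m/(2c))^2$ of the maximal cliques have $3c$ or more vertices. We have not found this bound in the literature. The pigeonhole principle then finishes the proof (Section~\ref{sec:analysis}).

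\section{Preliminaries}\label{sec:prelim}
The input is a 3-colorable graph $G=(V,E)$ with $n$ vertices and minimum degree $\Delta\ge\sqrt n$. We write $N(v)$ for the set of neighbors of $v$ and $d(v)$ for their number. For vertex sets $X$ and $T$, let $N(X)=\bigcup_{v\in X}N(v)$, $N_T(v)=N(v)\cap T$, and $d_T(v)=|N_T(v)|$. This notation always refers to $G$, and a 3-coloring is always a proper coloring of $G$ with red, green, and blue. Logarithms are to base 2, and $\tO$ and $\tOmega$ hide powers of $\log n$.

\paragraph{Progress}
Following Blum \cite{Blum94}, we make \emph{progress towards a $k$-coloring} when we find one of the following.
\begin{description}
\item[Type 0.] Two distinct vertices that have equal colors in every 3-coloring.
\item[Type 1.] A 2-colorable vertex set of size at least $n/k$.
\item[Type 2.] A non-empty 2-colorable vertex set $X$ with $|N(X)|\le k|X|$.
\end{description}
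The definition used in \cite{KTY24} allows polylogarithmic slack in Types 1 and 2, which we do not need.

\paragraph{Parameters}
Set
\begin{equation}\label{eq:par}
\ell=\lfloor\log n\rfloor,\qquad L=12(2\ell+1),\qquad \Psi=\Delta/L,\qquad k=L^{3/2}\sqrt{n/\Delta}.
\end{equation}
We may assume $\Psi\ge1$. Otherwise $\Delta<L\le k$, and a single vertex of degree $\Delta$ is Type 2 progress. Note also that $n/k^2=\Delta/L^3\le\Psi$.

\paragraph{The multichromatic test}
A vertex set is \emph{multichromatic} if it receives at least two colors in every 3-coloring.

\begin{lemma}[\cite{Blum94}]\label{lem:test}
Given $X\subseteq V$ with $|X|\ge\Psi$, we can in polynomial time either make progress or certify that $X$ is multichromatic.
\end{lemma}
\begin{proof}
If some 3-coloring gives $X$ a single color, then $X$ is independent and $N(X)$ is 2-colorable. We check these two properties. If one fails, $X$ is multichromatic. If both hold, then either $|N(X)|\ge n/k$ and $N(X)$ is Type 1 progress, or $|N(X)|<n/k\le k\Psi\le k|X|$ and $X$ is Type 2 progress.
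\end{proof}

To \emph{test} a set is to apply Lemma~\ref{lem:test} to it, halting the whole algorithm if progress is made.

\paragraph{Two-level neighborhood structure}
We need only a weak form of Blum's structure \cite{Blum94}, with no condition on the degrees from the second level back to the first. It has a direct proof, using the removal of short odd cycles from the vertex cover algorithms of Bar-Yehuda and Even \cite{BE85} and Monien and Speckenmeyer \cite{MS85}.

\begin{lemma}\label{lem:two}
In polynomial time, we can either make progress or find a vertex $r$ and sets $S\subseteq N(r)$ and $T\subseteq V$ such that
\[
|S|\ge3\Psi,\qquad d_T(s)\ge3\Psi\ \text{ for all }s\in S,\qquad |T|\le 2n/k.
\]
\end{lemma}
\begin{proof}
Do the following for each vertex $r$. Give each vertex $t$ the initial weight $p_r(t)$, the probability that a two-step random walk from $r$ ends at $t$. While there is an odd cycle of length at most $2\ell+1$ whose vertices all have positive weight, subtract the smallest of these weights from every vertex of the cycle. Each step brings a weight to zero, so there are at most $n$ steps. Let $T_r$ be the set of vertices whose weight is still positive. This takes polynomial time, as a shortest odd cycle can be found by breadth-first search and all weights are multiples of $1/(n!)^2$.

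\emph{Choosing the root.} We claim that $p_r(T_r)\ge6/L$ for some $r$. Fix a 3-coloring, pick $r$ with probability proportional to its degree, and take a random walk $r,s,t$. Each such walk has probability $1/(2|E|\,d(s))$, so given $s$, the vertices $r$ and $t$ are independent and uniform in $N(s)$. Since $N(s)$ has at most two colors, $r$ and $t$ have equal colors with probability at least $1/2$. Hence there is an $r$ whose color class $R$ has $p_r(R)\ge1/2$. The independent set $R$ contains at most a fraction $\ell/(2\ell+1)$ of the vertices of each cycle used, and the total weight subtracted is at most 1. So the weight remaining on $R$ is at least
\[
\frac12-\frac{\ell}{2\ell+1}=\frac6L.
\]
This weight lies on $T_r$, which proves the claim. We take any $r$ with $p_r(T_r)\ge6/L$ and put $T=T_r$.

\emph{The first level is large.} Let $S=\{s\in N(r): d_T(s)\ge3\Psi\}$. Every other $s\in N(r)$ has $d_T(s)/d(s)<3\Psi/\Delta=3/L$, so
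\[
\frac6L\le p_r(T)=\frac1{d(r)}\sum_{s\in N(r)}\frac{d_T(s)}{d(s)}\le\frac{|S|}{d(r)}+\frac3L.
\]
Thus $|S|\ge3d(r)/L\ge3\Psi$.

\emph{The second level is small.} Pick a vertex of $G[T]$, and let $B_i$ be the ball of radius $i$ around it in $G[T]$. Take the least $i$ with $|B_{i+1}|\le2|B_i|$. Then $2^i\le|B_i|\le n$, so $i\le\ell$. As $G[T]$ has no odd cycle of length at most $2\ell+1$, the parity of the distance from the center 2-colors $B_i$. Keep $B_i$, delete $B_{i+1}$, and repeat in what remains of $G[T]$. The kept balls have no edges between them, so they form a 2-colorable set of size at least $|T|/2$. If $|T|>2n/k$, this is Type 1 progress.
\end{proof}

\section{Non-recursive combinatorial coloring}\label{sec:alg}
Algorithm~\ref{alg:main} is the complete algorithm. The auxiliary graph $H$ has vertex set $T$, and all tests are performed in $G$. It does not matter whether $T$ meets $S$ or contains $r$.

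\begin{algorithm}[ht]
\caption{Progress towards a $k$-coloring}\label{alg:main}
find $(r,S,T)$ with Lemma~\ref{lem:two}, halting if progress is made\;
let $H$ join two distinct vertices of $T$ if they have a common $G$-neighbor in $S$\;
\While{two distinct vertices $t,t'$ are non-adjacent in $H$ and have at least $\Psi$ common neighbors in $H$}{
  test the set of these common neighbors\;
  add the edge $tt'$ to $H$\;
}
\For{$s\in S$}{
  test $N_T(s)$\;
  extend $N_T(s)$ greedily to a maximal clique $K_s$ of $H$\;
}
\Return two distinct vertices $s,s'\in S$ with $K_s=K_{s'}$\;
\end{algorithm}

Every tested set has at least $\Psi$ vertices, and each $N_T(s)$ is a clique of $H$ from the start. The while loop adds an edge in each iteration, so the running time is polynomial. We first show that the pair in the last line is progress. Its existence is proved in Section~\ref{sec:analysis}.

\begin{lemma}\label{lem:same}
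Suppose Algorithm~\ref{alg:main} reaches its last line. If $K_s=K_{s'}$, then $s$ and $s'$ have equal colors in every 3-coloring.
\end{lemma}
\begin{proof}
Fix a 3-coloring, and name the colors so that $r$ is red. We show that the algorithm maintains the following invariant:
\begin{center}
\emph{No edge of $H$ joins a green vertex to a blue vertex.}
\end{center}
The ends of an initial edge have a common $G$-neighbor in $S$. That neighbor is green or blue because $S\subseteq N(r)$, so the invariant holds at the start. Now suppose we add an edge $tt'$ with $t$ green and $t'$ blue. By the invariant, before this addition no $H$-neighbor of $t$ is blue and no $H$-neighbor of $t'$ is green. Their common neighbors are therefore all red. But this set has just been certified multichromatic, a contradiction.

By the invariant, the clique $K_s=K_{s'}$ has at most two colors. Its subsets $N_T(s)$ and $N_T(s')$ are multichromatic, so each of them contains both of these colors. Hence $s$ and $s'$ both have the third color.
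\end{proof}

\section{Counting big cliques}\label{sec:cliques}
A graph is \emph{$\Psi$-closed} if any two distinct non-adjacent vertices have fewer than $\Psi$ common neighbors \cite{FRSWW20}. Induced subgraphs inherit this property. Call a clique \emph{big} if it is maximal and has at least $3\Psi$ vertices. Let $q(H)$ be the number of big cliques of a graph $H$, and let $f(H)$ be its number of \emph{non-edges}, that is, unordered pairs of distinct non-adjacent vertices.

We bound $q(H)$ in terms of $f(H)$ rather than the number of vertices. The bound is then linear, so it can be summed over neighborhoods of any sizes. This is why no regularization is needed. Passing to neighborhoods and double counting their non-edges are both used in \cite{FRSWW20}, and observation \eqref{eq:few} below is standard; see, e.g., \cite{KKS20}.

\begin{lemma}\label{lem:count}
Every $\Psi$-closed graph $H$ satisfies
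\[
f(H)\ge2\Psi^2\,(q(H)-1).
\]
In particular, if $H$ has $m$ vertices, then $q(H)\le1+\bigl(m/(2\Psi)\bigr)^2$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. If $q(H)\le1$, there is nothing to prove. Otherwise fix a big clique $K$, and let $W$ be the set of vertices outside $K$. By maximality, each $w\in W$ has a non-neighbor $v\in K$. All neighbors of $w$ in $K$ are common neighbors of $v$ and $w$, so
\begin{equation}\label{eq:few}
\text{each $w\in W$ has fewer than $\Psi$ neighbors in $K$.}
\end{equation}
Let $H_w$ be the subgraph induced by $w$ and its neighbors. It is $\Psi$-closed and misses $v$, so the induction hypothesis applies to it. We make three counts.

First, by \eqref{eq:few}, each $w\in W$ has at least $2\Psi$ non-neighbors in $K$. Hence
\begin{equation}\label{eq:a}
2\Psi|W|\le f(H).
\end{equation}
Second, a big clique $K'\ne K$ is not contained in $K$, so it has a vertex in $W$. Applying \eqref{eq:few} to that vertex gives $|K'\cap K|<\Psi$, and so $|K'\cap W|\ge2\Psi$. As $K'$ is a big clique of $H_w$ for every $w\in K'\cap W$,
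\begin{equation}\label{eq:b}
\sum_{w\in W}q(H_w)\ge2\Psi\,(q(H)-1).
\end{equation}
Third, a non-edge lies in $H_w$ only if $w$ is a common neighbor of its two ends, so
\begin{equation}\label{eq:c}
\sum_{w\in W}f(H_w)\le\Psi f(H).
\end{equation}
Using \eqref{eq:c} and the induction hypothesis, and then \eqref{eq:b} and \eqref{eq:a}, we get
\[
\Psi f(H)\ \ge\ 2\Psi^2\sum_{w\in W}q(H_w)-2\Psi^2|W|\ \ge\ 4\Psi^3(q(H)-1)-\Psi f(H).
\]
This rearranges to $f(H)\ge2\Psi^2(q(H)-1)$. The last statement follows from $f(H)\le m^2/2$.
\end{proof}

\section{Analysis of the algorithm}\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with the parameters in \eqref{eq:par}, and suppose that it reaches the last line without having made progress. The while loop has ended, so $H$ is $\Psi$-closed. Each $K_s$ is big, since it is maximal and $d_T(s)\ge3\Psi$. By Lemma~\ref{lem:count}, together with $|T|\le2n/k$, $n\le\Delta^2$, and $\Psi\ge1$,
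\[
q(H)\ \le\ 1+\Bigl(\frac{n}{k\Psi}\Bigr)^2\ =\ 1+\frac{n}{L\Delta}\ \le\ 1+\Psi\ <\ 3\Psi\ \le\ |S|.
\]
Hence $K_s=K_{s'}$ for two distinct vertices $s,s'\in S$. By Lemma~\ref{lem:same}, this pair is Type 0 progress.
\end{proof}

\paragraph{Combination with SDP}
It remains to derive Theorem~\ref{thm:color}. The derivation and its constants are taken from \cite{KTY24}. It uses the following two results, neither of which was needed for Theorem~\ref{thm:main}.

\begin{lemma}[{\cite[Proposition 17]{KT17} with \cite[Lemma 1]{Blum94}}]\label{lem:combine}
Fix $a,\tau\in(0,1)$. Suppose progress towards an $\tO(n^a)$-coloring can be made in polynomial time in all 3-colorable $n$-vertex graphs of minimum degree at least $n^\tau$, and in all those of maximum degree at most $n^\tau$. Then every 3-colorable $n$-vertex graph can be colored with $\tO(n^a)$ colors in polynomial time.
\end{lemma}

\begin{theorem}[{\cite[Theorem 15]{Chl07}}]\label{thm:sdp}
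Let $\tau>6/11$ and $0<c<1/2$ be constants such that
\[
\lambda(\alpha)=\frac73+c+\frac{\alpha^2}{1-\alpha^2}-\frac{1+c}{\tau}-\left(\sqrt{\frac{1+\alpha}2}+\sqrt{\frac{c(1-\alpha)}2}\right)^2
\]
is positive on $[0,c/(1+c)]$. Then an independent set of size $\tOmega(n^{1-\tau/(3+3c)})$ can be found in polynomial time in any 3-colorable $n$-vertex graph of maximum degree at most $n^\tau$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Take $a=0.19747$, $\tau=0.605073$, and $c=0.0213754$. On the interval $[0,c/(1+c)]\subseteq[0,0.021]$ we have
\[
\lambda'(\alpha)=\frac{2\alpha}{(1-\alpha^2)^2}+\frac{\alpha\sqrt c}{\sqrt{1-\alpha^2}}-\frac{1-c}2<0,
\]
and direct evaluation gives $\lambda(c/(1+c))>2\cdot10^{-5}$. So Theorem~\ref{thm:sdp} applies. As $\tau/(3+3c)\le a$, it gives Type 1 progress towards an $\tO(n^a)$-coloring when the maximum degree is at most $n^\tau$. When the minimum degree is at least $n^\tau$, Theorem~\ref{thm:main} gives progress towards $\tO(n^{(1-\tau)/2})$ colors, and $(1-\tau)/2=0.1974635<a$. Now apply Lemma~\ref{lem:combine}.
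\end{proof}

\begin{thebibliography}{99}

\bibitem{Ana26}
E.~Anand.
Coloring 3-colorable graphs with $O(n^{4/23})$ colors via a Gaussian-cover recursion.
arXiv:2610.01071, 2026.

\bibitem{ACC06}
S.~Arora, E.~Chlamtac, and M.~Charikar.
New approximation guarantee for chromatic number.
In \emph{Proc. 38th STOC}, pages 215--224, 2006.

\bibitem{BHL26}
N.~Bansal, N.~Huang, and E.~Lee.
Improved SDP-based algorithm for coloring 3-colorable graphs.
arXiv:2602.05904, 2026.

\bibitem{BE85}
R.~Bar-Yehuda and S.~Even.
A local-ratio theorem for approximating the weighted vertex cover problem.
\emph{Annals of Discrete Mathematics}, 25:27--45, 1985.

\bibitem{Blum94}
A.~Blum.
New approximation algorithms for graph coloring.
\emph{J. ACM}, 41(3):470--516, 1994.

\bibitem{BK97}
A.~Blum and D.~R. Karger.
An $\tO(n^{3/14})$-coloring algorithm for 3-colorable graphs.
\emph{Inf. Process. Lett.}, 61(1):49--53, 1997.

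\bibitem{Chl07}
E.~Chlamtac.
Approximation algorithms using hierarchies of semidefinite programming relaxations.
In \emph{Proc. 48th FOCS}, pages 691--701, 2007.

\bibitem{DKYY26}
K.~Deguchi, K.~Kawarabayashi, H.~Yoneda, and M.~Yoneda.
An $O(n^{0.1537})$-coloring algorithm for 3-colorable graphs.
arXiv:2610.35859, 2026.

\bibitem{FRSWW20}
J.~Fox, T.~Roughgarden, C.~Seshadhri, F.~Wei, and N.~Wein.
Finding cliques in social networks: A new distribution-free model.
\emph{SIAM J. Comput.}, 49(2):448--464, 2020. Also arXiv:1804.07431.

\bibitem{KMS98}
D.~R. Karger, R.~Motwani, and M.~Sudan.
Approximate graph coloring by semidefinite programming.
\emph{J. ACM}, 45(2):246--265, 1998.

\bibitem{KT12}
K.~Kawarabayashi and M.~Thorup.
Combinatorial coloring of 3-colorable graphs.
In \emph{Proc. 53rd FOCS}, pages 68--75, 2012.

\bibitem{KT17}
K.~Kawarabayashi and M.~Thorup.
Coloring 3-colorable graphs with less than $n^{1/5}$ colors.
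\emph{J. ACM}, 64(1):4:1--4:23, 2017.

\bibitem{KTY24}
K.~Kawarabayashi, M.~Thorup, and H.~Yoneda.
Better coloring of 3-colorable graphs.
In \emph{Proc. 56th STOC}, 2024. Also arXiv:2406.00357.

\bibitem{KKS20}
T.~Koana, C.~Komusiewicz, and F.~Sommer.
Exploiting $c$-closure in kernelization algorithms for graph problems.
arXiv:2005.03986, 2020.

\bibitem{MM26}
K.~Makarychev and Y.~Makarychev.
Sharper Gaussian covers in the Bansal--Huang--Lee coloring framework.
arXiv:2609.40136, 2026.

\bibitem{MS85}
B.~Monien and E.~Speckenmeyer.
Ramsey numbers and an approximation algorithm for the vertex cover problem.
\emph{Acta Informatica}, 22:115--123, 1985.

\bibitem{NT26}
I.~Narang and Y.~Tang.
Improved SDP coloring of 3-colorable graphs from recursive Gaussian certificates.
arXiv:2609.33684, 2026.

\bibitem{Wig83}
A.~Wigderson.
Improving the performance guarantee for approximate graph coloring.
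\emph{J. ACM}, 30(4):729--735, 1983.

\end{thebibliography}
\end{document}
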